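\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Dist}{\operatorname{Dist}}

\begin{document}

\title[Singularities of moment generating functions]{Singularities of moment generating functions of curved polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\addtocounter{section}{-1}

\section{Introduction}

A conjecture of Shapiro \cite[Conjecture 1]{Sh} concerns the moment generating function of a regular rational polypol, which is a plane region bounded by arcs of rational curves. It states that the holonomic system annihilating this function can be singular only along the lines dual to the vertices and the curves dual to the curved sides. For polygons, and for polytopes of any dimension, the function is rational and its poles are known \cite{GPSS,KSS}. We determine the singular locus for regions with algebraic faces and transverse corners in dimensions two and three, and under a smoothness hypothesis in every dimension. It follows that the conjecture is true when the boundary curves have only smooth branches, and that it is false in general.

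Let us describe the problem and the answer more precisely. For a compact region $P\subset\RR^n$, the normalized moment generating function, or Fantappi\`e transform, is
\[ F_P(u) = n!\int_P \frac{dx}{(1-u\cdot x)^{n+1}} = \sum_a \frac{(|a|+n)!}{a!}\, u^a \int_P x^a\,dx. \]
We think of $u$ as the hyperplane $u\cdot x=1$ in $\PP^n$. The Zariski closure $Z_\sigma\subset\PP^n$ of a face $\sigma$ of $P$ carries a simple $\cD$-module, and the characteristic variety of this module determines a set of hyperplanes $\Delta_\sigma$. If $Z_\sigma$ is smooth, then $\Delta_\sigma$ is its dual variety. If the normalization of $Z_\sigma$ is smooth, then $\Delta_\sigma$ consists of the hyperplanes whose pullback to the normalization is singular. We prove in Theorem~\ref{thm-main} that the singular locus of $F_P$ is exactly the union of the sets $\Delta_\sigma$, provided that $Z_\sigma$ has smooth normalization whenever $\dim\sigma\geq 3$. This condition is automatic for $n\leq 3$.

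In the plane the answer has one kind of component that the conjecture omits. Every cusp of a boundary curve, real or complex, contributes its dual line (Theorem~\ref{thm-plane}). A convex region bounded by an arc of a cuspidal cubic and a chord is already a counterexample. We also describe all branches of $F_P$ in the plane by residues on the boundary curves.

The classical theory of Landau varieties \cite{Ph} bounds the singularities of such an integral from above, using a stratification of the complex hypersurfaces that bound $P$. That bound involves all intersections of the hypersurfaces, including those that are not faces of $P$. Our theorem shows that only the faces matter, on every branch of $F_P$.

The proof studies the $\cD$-module generated by the indicator function of the cone over $P$. Such modules are known to be holonomic (see \cite{O}). We find the composition factors away from the origin by applying Stokes' theorem to one face at a time. We then pass to $F_P$ by the Laplace transform, whose effect on characteristic varieties was found by Hotta and Kashiwara \cite{HK} and Brylinski \cite{B}.

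{\em Notation.} Varieties are complex, and differential operators have algebraic coefficients. We let $V=\CC^{n+1}$ with coordinates $X_0,\ldots,X_n$, write $V^\circ=V\setminus\{0\}$, and embed $\RR^n$ in $\PP^n$ by $x\mapsto(1:x)$. The cotangent bundle of $V$ is $V\times V^*$, and $\Ch$ denotes the characteristic variety. For a holomorphic germ $G$ on an affine space, consider the ideal of all operators in the Weyl algebra that annihilate $G$. The singular locus $\Sing(G)$ is the set of points over which the characteristic variety of this ideal contains a nonzero covector. The germ continues analytically along every path that avoids $\Sing(G)$.

\section{Curved polytopes}

It costs nothing to allow regions of any dimension $k\leq n$, and we do so.

Let $P\subset\RR^n$ be a compact semialgebraic set whose Zariski closure $Z\subset\PP^n$ is irreducible of dimension $k$. Suppose that at every $p\in P$ there is a local coordinate system $z_1,\ldots,z_n$ on $\RR^n$, consisting of real rational functions that vanish at $p$, such that near $p$
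\begin{equation}\label{eq-corner}
 P=\{z_1\geq0,\ldots,z_r\geq 0,\ z_{k+1}=\cdots=z_n=0\}
\end{equation}
for some $r\leq k$. The connected components of the set of points with a given $r$ are the {\em faces} of dimension $k-r$. There are finitely many faces. We call $P$, together with an orientation of its $k$-dimensional faces, a {\em curved polytope}.

A face $\sigma$ is a connected real analytic manifold, so its Zariski closure $Z_\sigma\subset\PP^n$ is irreducible. Near a point $p$ of its closure $\overline\sigma$, the face contains one of the strata of (\ref{eq-corner}). The functions $z_i$ that vanish on this stratum vanish on $Z_\sigma$, hence they cut out $Z_\sigma$ near $p$. In particular, the stratum is unique. Thus $\overline\sigma$ is a compact manifold with corners contained in the smooth locus of $Z_\sigma$. Boundary orientations show inductively that all faces are orientable, and we orient them. Stokes' theorem reads
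\[ \int_\sigma d\beta=\sum_{\tau}\pm\int_\tau\beta, \]
where $\tau$ runs over the facets of $\sigma$, that is, the faces of codimension one in $\overline\sigma$.

Throughout the paper we assume:
\begin{equation}\tag{$*$}
 \text{the normalization of $Z_\sigma$ is smooth whenever $\dim\sigma\geq3$.}
\end{equation}
This always holds if $k\leq 2$ or if $k=n=3$.

Let $Y_\sigma$ be the normalization of $Z_\sigma$ if that is smooth. Otherwise $\dim\sigma=2$, and we let $Y_\sigma$ be a projective resolution that is an isomorphism over the smooth locus of $Z_\sigma$. Faces with the same Zariski closure are given the same $Y_\sigma$. We regard $\overline\sigma$ as a subset of $Y_\sigma$.

\begin{lemma}\label{lem-maps}
If $\tau$ is a facet of $\sigma$, then the inclusion $\overline\tau\subset\overline\sigma$ extends to a morphism $Y_\tau\to Y_\sigma$ over $\PP^n$.
\end{lemma}

{\bf Proof.} Since $Z_\tau$ meets the smooth locus of $Z_\sigma$, the inclusion extends to a rational map. If $\dim\sigma=2$, this map goes from a smooth curve to a projective variety, so it is a morphism. In the other cases $Y_\sigma\to\PP^n$ is finite. The closure of the graph is then finite and birational over the normal variety $Y_\tau$, hence isomorphic to it. \qed

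We will work with cones. Let $\hat Z_\sigma\subset V^\circ$ be the cone over $Z_\sigma$, let $\hat Y_\sigma=Y_\sigma\times_{\PP^n}V^\circ$, and let
\[ \pi_\sigma:\hat Y_\sigma\to V^\circ \]
be the projection. It is projective, and birational onto $\hat Z_\sigma$. We write $\hat\sigma=\{s(1,x)\mid s>0,\ x\in\sigma\}$, and define $\hat P$ in the same way.

Let $Y$ denote the variety $Y_\sigma$ of the $k$-dimensional faces. Fix an integer $m\geq1$ and a section $\omega$ of $\Omega^k_Y(m)$ that has no zeros on $P$. For $\ell\in V^*$ with $\operatorname{Re}\ell>0$ on $\hat P$, define
\[ F(\ell)=(m-1)!\int_P\frac{\omega}{\ell^m}. \]
When $k=n$, $m=n+1$ and $\omega/X_0^m=dx_1\wedge\cdots\wedge dx_n$, we have $F(1,-u)=F_P(u)$. The forms $X_i^{m-1}dX_i\wedge(\omega/X_i^m)$ glue to a regular top form $\hat\omega$ on $\hat Y$. Integration along the rays gives
\begin{equation}\label{eq-laplace}
 F(\ell)=\int_{\hat P}e^{-\ell}\,\hat\omega.
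\end{equation}

\section{Direct images}

This section collects the facts about $\cD$-modules that we need. Our general reference is \cite{HTT}, and modules on $V$ are right modules.

Let $L_\sigma$ be the simple holonomic module on $V^\circ$ that corresponds to the intersection complex of $\hat Z_\sigma$. Among simple modules it is determined by its restriction to any Zariski open set that meets $\hat Z_\sigma$. Where $\hat Z_\sigma$ is smooth, $L_\sigma$ is the module of delta functions along $\hat Z_\sigma$. Define the cone
\[ \Delta_\sigma=\{\ell\in V^*\mid (X,\ell)\in\Ch(L_\sigma)\text{ for some }X\in V^\circ\}. \]
It depends only on the variety $Z_\sigma\subset\PP^n$.

Write $\pi=\pi_\sigma$ and $e=\dim\hat Y_\sigma=\dim\sigma+1$. The direct image $\pi_+\Omega^e$ is computed by the complex
\[ K_\sigma=\Omega^\bullet_{\hat Y_\sigma}\otimes_{\pi^{-1}\cO}\pi^{-1}\cD,\qquad
 \nabla(\beta\otimes Q)=d\beta\otimes Q+\sum_j (dX_j\wedge\beta)\otimes\partial_jQ, \]
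which we place in degrees $0,\ldots,e$. For an affine open set $U\subset V^\circ$, let
\[ E_\sigma=\Gamma(\pi^{-1}U,\Omega^e)\otimes_{\cO(U)}\cD(U). \]
Elements of $E_\sigma$ are cocycles of top degree, so there is a $\cD(U)$-linear map
\[ c_\sigma:E_\sigma\to\HH^e(\pi^{-1}U,K_\sigma)=\Gamma(U,H^0\pi_+\Omega^e). \]

\begin{lemma}\label{lem-image}
The image of $c_\sigma$ is isomorphic to $\Gamma(U,L_\sigma)$. If $\pi$ is finite, then $H^0\pi_+\Omega^e\simeq L_\sigma$, and the kernel of $c_\sigma$ is the image under $\nabla$ of $\Gamma(\pi^{-1}U,\Omega^{e-1})\otimes\cD(U)$.
\end{lemma}

{\bf Proof.} Suppose that $\pi$ is finite. Then $\pi^{-1}U$ is affine, so the hypercohomology is computed by global sections. A finite birational map is small, hence $\pi_*\CC[e]$ is the intersection complex of $\hat Z_\sigma$. This proves all the claims in the finite case.

In general we use an argument of Saito \cite{Sa2}. By his direct image theorem \cite[Th\'eor\`eme 5.3.1]{Sa1}, the module $H^0\pi_+\Omega^e$ underlies a pure Hodge module, and the lowest piece of its Hodge filtration is $\pi_*\Omega^e$. As a filtered module it is the direct sum of $L_\sigma$ and modules with smaller support. The sheaf $\pi_*\Omega^e$ is nonzero and torsion free on $\hat Z_\sigma$. It therefore lies in the simple summand $L_\sigma$ and generates it. \qed

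The next lemma is an instance of the known fact that the usual estimate for the characteristic variety of a direct image is sharp for finite maps. We include a proof.

\begin{lemma}\label{lem-disc}
Suppose that the normalization $Y_\sigma$ of $Z_\sigma$ is smooth. Then $\ell\in\Delta_\sigma$ if and only if the section of $\cO_{Y_\sigma}(1)$ defined by $\ell$ vanishes together with its differential at some point of $Y_\sigma$.
\end{lemma}

{\bf Proof.} We claim that
\begin{equation}\label{eq-char}
 \Ch(L_\sigma)=\{(\pi(y),\ell)\mid y\in\hat Y_\sigma \text{ is a critical point of }\ell\circ\pi\}.
\end{equation}
The left hand side is the microsupport of $\pi_*\CC$ by \cite[Theorem 11.3.3]{KS}. It is contained in the right hand side because $\pi$ is proper \cite[Proposition 5.4.4]{KS}.

Conversely, let $y$ be a critical point of $\ell\circ\pi$ and let $X=\pi(y)$. Choose a holomorphic function $g$ near $X$ with $g(X)=0$ and $dg(X)=\ell$. After adding a quadratic term, we may assume that $g\circ\pi$ does not vanish identically near $y$. By A'Campo \cite{A}, the monodromy of a function at a critical point has Lefschetz number zero. Hence the Milnor fiber of $g\circ\pi$ at $y$ does not have the cohomology of a point, and the stalk of vanishing cycles $\phi_{g\circ\pi}(\CC)_y$ is nonzero. Since $\pi$ is finite, this stalk is a direct summand of $\phi_g(\pi_*\CC)_X$. The latter is zero whenever $dg(X)$ lies outside the microsupport \cite[Section 8.6]{KS}. This proves (\ref{eq-char}).

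In a local trivialization of $\hat Y_\sigma\to Y_\sigma$ we have $\ell\circ\pi=sf$, where $s\in\CC^*$ is the fiber coordinate and $f$ represents the section. The critical points of $sf$ are given by $f=df=0$. \qed

In particular, if $Z_\sigma$ is smooth, then $\Delta_\sigma$ is the cone over the dual variety $Z_\sigma^\vee$. For a vertex $p$ it is the hyperplane $p^\perp$, and for $Z_\sigma=\PP^n$ it is $\{0\}$.

\section{The module of a curved polytope}

For an open set $B\subset\RR^{n+1}$, let $\Dist(B)$ be the space of distributions on $B$. Differential operators act on the right by $(SQ)(\varphi)=S(Q\varphi)$. Consider the tempered distribution on $\RR^{n+1}$
\[ T(\varphi)=\int_{\hat P}\varphi\,\hat\omega. \]
Let $M$ be the module that $T$ generates over the Weyl algebra of $V$, and let $\cM$ be the corresponding sheaf on $V$. We compare $\cM$ with the modules $L_\sigma$.

\begin{lemma}\label{lem-upper}
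Let $U=\{X_i\neq0\}\subset V$. The module $\Gamma(U,\cM)$ has finite length, and each of its composition factors is isomorphic to $\Gamma(U,L_\sigma)$ for some face $\sigma$.
\end{lemma}

{\bf Proof.} Elements of $M$ are distributions of finite order. If one of them is supported on the hyperplane $X_i=0$, then a power of $X_i$ kills it. Hence $\Gamma(U,\cM)=M[X_i^{-1}]$ is a submodule of $\Dist(U_\RR)$, where $U_\RR$ is the set of real points of $U$. In the rest of the proof all cones are restricted over $U$.

For each face define a $\cD(U)$-linear map
\[ I_\sigma:E_\sigma\to\Dist(U_\RR),\qquad I_\sigma(\alpha\otimes Q)(\varphi)=\int_{\hat\sigma}(Q\varphi)\,\alpha. \]
The integral converges, since the support of $\varphi$ meets the closure of $\hat\sigma$ in a compact set on which $\alpha$ is regular. Let $N_j$ be the sum of the images of $I_\sigma$ over all faces of dimension at most $j$, and let $N_{-1}=0$. The restriction of $T$ lies in $N_k$. We will show that
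\begin{equation}\label{eq-kernel}
 I_\sigma(\ker c_\sigma)\subset N_{j-1},\qquad j=\dim\sigma.
\end{equation}
By Lemma~\ref{lem-image}, this makes $N_j/N_{j-1}$ a quotient of $\bigoplus_{\dim\sigma=j}\Gamma(U,L_\sigma)$. Each summand is simple or zero, so the lemma will follow.

Assume first that $\pi_\sigma$ is finite. Then $\ker c_\sigma$ is spanned by elements $\nabla(\beta\otimes Q)$ with $\beta$ a regular form on $\hat Y_\sigma$. By Stokes' theorem,
\begin{equation}\label{eq-stokes}
 I_\sigma(\nabla(\beta\otimes Q))(\varphi)=\int_{\hat\sigma}d\big((Q\varphi)\beta\big)=\sum_\tau\pm\int_{\hat\tau}(Q\varphi)\,\beta,
\end{equation}
where $\tau$ runs over the facets of $\sigma$. There are no other boundary terms, because $\varphi$ vanishes near the origin and near infinity. By Lemma~\ref{lem-maps}, the form $\beta$ pulls back to a regular top form on each $\hat Y_\tau$. Thus the distribution (\ref{eq-stokes}) lies in $N_{j-1}$.

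In the remaining case $j=2$, and $\hat Y_\sigma$ need not be affine. Let $\tau$ and $p$ run over the edges and the vertices in $\overline\sigma$. We push the complexes $K_\tau$ and $K_p$ forward to $\hat Y_\sigma$ along the maps of Lemma~\ref{lem-maps}, which are finite. Pullback of forms, with the signs given by the boundary orientations, defines a double complex
\[ K_\sigma\to\bigoplus_\tau K_\tau\to\bigoplus_p K_p. \]
The composition is zero because $\partial\partial\sigma=0$. Let $C$ be the total complex, which lies in degrees $0,\ldots,3$. Let $C'$ be the subcomplex formed by the edges and vertices. We have an exact sequence
\begin{equation}\label{eq-exact}
 \HH^3(\hat Y_\sigma,C')\to\HH^3(\hat Y_\sigma,C)\to\HH^3(\hat Y_\sigma,K_\sigma).
\end{equation}

Let $g$ be the sum of the squares of a set of real generators for the ideal of the singular locus of $Z_\sigma\cap\CC^n$. It has no zeros on $\overline\sigma$. The conditions $X_0\neq0$ and $g\neq0$ therefore define an affine open set $W\subset\hat Y_\sigma$ containing the closure of $\hat\sigma$. On $W$ the hypercohomology of $C$ is computed by global sections. A section of degree $3$ has a component of top degree for $\sigma$, for each $\tau$ and for each $p$. Integrate these components over $\hat\sigma$, $\hat\tau$ and $\hat p$ as in the definition of $I_\sigma$, and add the results with the signs of the total complex. By (\ref{eq-stokes}) and its analogues for $\tau$ and $p$, coboundaries go to zero. We obtain a map
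\[ I:\HH^3(\hat Y_\sigma,C)\to\HH^3(W,C)\to\Dist(U_\RR). \]

The varieties $\hat Y_\tau$ and $\hat Y_p$ are finite over $U$, hence affine. Every class in $\HH^3(\hat Y_\sigma,C')$ is thus represented by elements of the modules $E_\tau$ and $E_p$, and $I$ takes it into $N_1$. Now an element $a\in E_\sigma$ defines a class in $\HH^3(\hat Y_\sigma,C)$ whose image under $I$ is $\pm I_\sigma(a)$. If $c_\sigma(a)=0$, then by (\ref{eq-exact}) this class comes from $C'$. Hence $I_\sigma(a)\in N_1$, which proves (\ref{eq-kernel}). \qed

It follows that $\cM$ is holonomic on $V^\circ$. We next show that no face is lost.

\begin{lemma}\label{lem-lower}
For every face $\sigma$, the module $L_\sigma$ is a composition factor of $\cM|_{V^\circ}$.
\end{lemma}

{\bf Proof.} Take $p\in\sigma$ and coordinates as in (\ref{eq-corner}), so that $\dim\sigma=k-r$. Set $s=X_0$. Choose an affine neighborhood $U\subset V^\circ$ of $(1,p)$ on which $s,z_1,\ldots,z_n$ are \'etale coordinates. We shrink $U$ so that the cone over $Z$ is defined by $z_{k+1},\ldots,z_n$, and $\hat Z_\sigma$ is defined by these functions together with $z_1,\ldots,z_r$. Since $\omega(p)\neq0$, we may also assume that
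\[ \hat\omega=h\,ds\wedge dz_1\wedge\cdots\wedge dz_k \]
for a unit $h\in\cO(U)$.

Let $B\subset U_\RR$ be a small neighborhood of $(1,p)$, and consider the $\cD(U)$-linear restriction map $\Gamma(U,\cM)\to\Dist(B)$. It takes $Th^{-1}\partial_{z_1}\cdots\partial_{z_r}$ to the distribution
\[ \varphi\mapsto\int_{\hat P}(\partial_{z_1}\cdots\partial_{z_r}\varphi)\,ds\,dz_1\cdots dz_k=\pm\int_{\hat\sigma}\varphi\,ds\,dz_{r+1}\cdots dz_k. \]
This distribution is nonzero. It is killed by the equations of $\hat Z_\sigma$ and by $\partial_s,\partial_{z_{r+1}},\ldots,\partial_{z_k}$. These are the defining relations of the simple module $\Gamma(U,L_\sigma)$, which is therefore a subquotient of $\Gamma(U,\cM)$. Some composition factor of $\cM|_{V^\circ}$ then agrees with $L_\sigma$ on $U$, and so it is isomorphic to $L_\sigma$. \qed

The characteristic variety of a module of finite length is the union of those of its composition factors. Combining the two lemmas, we obtain:

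\begin{theorem}\label{thm-module}
For a curved polytope satisfying $(*)$,
\[ \Ch(\cM)\cap(V^\circ\times V^*)=\bigcup_\sigma\Ch(L_\sigma), \]
where $\sigma$ runs over the faces. \qed
\end{theorem}

The rest of $\Ch(\cM)$ lies in $\{0\}\times V^*$, so $\cM$ is holonomic on all of $V$.

\section{The Laplace transform}

Every $S\in M$ is a tempered distribution supported in the closure of $\hat P$. Its Laplace transform $\tilde S(\ell)=S(e^{-\ell})$ is holomorphic where $\operatorname{Re}\ell>0$ on $\hat P$, and it determines $S$. We have
\[ \widetilde{SX_j}=-\frac{\partial\tilde S}{\partial\ell_j},\qquad\widetilde{S\partial_j}=-\ell_j\tilde S, \]
and $\tilde T=F$ by (\ref{eq-laplace}). Thus the anti-isomorphism of Weyl algebras
\[ Q=\sum c_{ab}X^a\partial_X^b\ \mapsto\ \tilde Q=\sum c_{ab}(-\ell)^b(-\partial_\ell)^a \]
takes the annihilator of $T$ onto the annihilator of $F$. The following lemma is a special case of results in \cite{HK,B}.

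\begin{lemma}\label{lem-fourier}
The characteristic variety of the annihilator of $F$ consists of the covectors $-X$ at the points $-\xi$, where $(X,\xi)\in\Ch(\cM)$.
\end{lemma}

{\bf Proof.} Give $X^a\partial_X^b$ the weight $|a|-|b|$. Because $T$ is a homogeneous distribution, its annihilator contains the homogeneous components of each of its elements. Symbols of different weights cannot cancel. Hence both characteristic ideals are generated by the symbols of homogeneous operators. If $Q$ is homogeneous, then its terms with maximal $|b|$ are also its terms with maximal $|a|$. The symbols of $Q$ and $\tilde Q$ therefore agree under the stated identification. \qed

By the lemma, $\ell\in\Sing(F)$ if and only if $(X,-\ell)\in\Ch(\cM)$ for some $X\neq0$. Theorem~\ref{thm-module} identifies this set with the union of the cones $\Delta_\sigma$.

It remains to pass from $F$ to $F_P$ when $k=n$. On the set $\ell_0\neq0$ use the coordinates $\ell_0$ and $u_i=-\ell_i/\ell_0$, in which $F=\ell_0^{-n-1}F_P(u)$. Modulo left multiples of $\ell_0\partial_{\ell_0}+n+1$, any operator has the form $\sum_j\ell_0^jQ_j(u,\partial_u)$. Such an operator kills $F$ exactly when every $Q_j$ kills $F_P$. The module generated by $F$ on this open set is thus the external product of $\cO_{\CC^*}$ with the module generated by $F_P$. We have proved our main result.

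\begin{theorem}\label{thm-main}
Let $P\subset\RR^n$ be a curved polytope such that $Z_\sigma$ has smooth normalization for every face $\sigma$ of dimension at least three. Then $F$ is holonomic, and
\[ \Sing(F)=\bigcup_\sigma\Delta_\sigma, \]
where $\sigma$ runs over the faces of $P$. In particular, if $\dim P=n$, then $u\in\Sing(F_P)$ if and only if $(1,-u)\in\Delta_\sigma$ for some face $\sigma$. \qed
\end{theorem}

When all $Z_\sigma$ are smooth, the singular locus is the union of their dual varieties. No transversality is required away from $P$. For example, three quadrics that form a vertex of a region in $\RR^3$ usually meet in seven more points. If all $Z_\sigma$ are smooth, the plane dual to one of these points lies in the singular locus only when that point is itself a vertex.

\begin{example}
Let $P$ be the cylinder $x_1^2+x_2^2\leq1$, $0\leq x_3\leq1$. Direct integration gives
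\[ F_P=\frac{2\pi}{u_3}\Big(\big((1-u_3)^2-u_1^2-u_2^2\big)^{-3/2}-\big(1-u_1^2-u_2^2\big)^{-3/2}\Big). \]
The two quadrics are dual to the two circular edges. The branches on which one square root has changed sign also have a pole along $u_3=0$. This plane is dual to the singular point that the lateral surface has at infinity.
\end{example}

\begin{remark}
The theorem also covers denominators of higher degree. Let $\dim P=n$ and $md\geq n+1$, and consider $\int_Pf^{-m}dx$ as a function of the coefficients of a polynomial $f$ of degree at most $d$. Up to a constant, this is the function $F$ for the image of $P$ under the Veronese embedding. If all $Z_\sigma$ have smooth normalization, its singular locus consists of those $f$ that define a section of $\cO(d)$ with a degenerate zero on some $Y_\sigma$. For the standard simplex this is the zero set of the principal determinant of \cite{GKZ}.
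\end{remark}

We do not determine the singular locus when $(*)$ fails. This can happen only for $n\geq4$.

\section{Polypols}

We now apply Theorem~\ref{thm-main} to the conjecture in \cite{Sh}. In the plane we write $(x,y)$ and $(u,v)$ for the coordinates, so that
\[ F_P(u,v)=2\iint_P\frac{dx\,dy}{(1-ux-vy)^3}. \]

Let $C_1,\ldots,C_q$, with $q\geq2$, be distinct irreducible real plane curves, and let $C$ be their union. A bounded {\em regular polypol} \cite{KPR} is a compact region $P\subset\RR^2$ whose boundary is a simple closed curve made of one arc from each $C_i$. The arcs are the sides and their endpoints are the vertices. One requires that consecutive curves are smooth and transverse at their common vertex, that all other points of the sides are smooth points of $C$, and that $C$ does not meet the interior of $P$. The polypol is {\em rational} if every $C_i$ is rational.

The equations of the curves provide coordinates as in (\ref{eq-corner}). Thus $P$ is a curved polytope, whose faces are its interior, its open sides and its vertices. Let $\nu_i:Y_i\to C_i\subset\PP^2$ be the normalization. We call $c\in C_i$ a {\em cusp} if $c=\nu_i(t)$ for a point $t$ at which $d\nu_i=0$. Equivalently, some branch of $C_i$ at $c$ is singular. A cusp may be complex, and it may lie at infinity.

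A line pulls back to a section with a multiple zero at $t\in Y_i$ in two cases. Either $d\nu_i\neq0$ at $t$ and the line is tangent to the branch, or $d\nu_i=0$ at $t$ and the line passes through $\nu_i(t)$. By Lemma~\ref{lem-disc}, the side on $C_i$ contributes the dual $C_i^\vee$ and the lines $c^\perp$ dual to the cusps. If $C_i$ is a line, then $C_i^\vee$ is a point, and it lies on the lines dual to the two adjacent vertices. The interior of $P$ contributes nothing. Therefore:

\begin{theorem}\label{thm-plane}
Let $P$ be a regular polypol, rational or not. Then $\Sing(F_P)$ is the intersection of the $(u,v)$-plane with the projective curve
\[ \bigcup_{p\text{ a vertex}}p^\perp\ \cup\bigcup_{\deg C_i\geq2}C_i^\vee\ \cup\bigcup_{c\text{ a cusp of some }C_i}c^\perp. \]
\qed
\end{theorem}

Shapiro's conjecture asserts that for rational $P$ the first two unions suffice. It is therefore true, with equality, if all branches of the curves $C_i$ are smooth, for instance if the curves are nodal. It fails as soon as some cusp is different from the vertices and from the origin. (The origin is special only because its dual line lies at infinity.) Here is a counterexample that can be checked without the theorem.

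\begin{example}
Let
\[ P=\{(x,y)\mid 0\leq x\leq3,\ (1+x)^{3/2}\leq y\leq1+\tfrac73x\}. \]
The sides lie on the rational cubic $y^2=(1+x)^3$ and on a line. These curves cross transversally at the vertices $(0,1)$ and $(3,8)$. The other singular points of their union are the cusp $(-1,0)$ and a third intersection point with $x=-5/9$. Hence $P$ is a convex regular rational polypol.

Put $w(x)=1+\frac73x-(1+x)^{3/2}$. The function
\[ F_P(u,0)=2\int_0^3\frac{w(x)\,dx}{(1-ux)^3} \]
is holomorphic outside the ray $u\geq1/3$. Its continuations to $u>1/3$ from above and from below differ by $\pm2\pi i$ times the residue at $x=1/u$, which is
\[ -u^{-3}w''(1/u)=\tfrac34\,u^{-5/2}(1+u)^{-1/2}. \]
This is unbounded when continued to $u=-1$, so $(-1,0)\in\Sing(F_P)$. The corresponding line $x=-1$ contains neither vertex. It meets the cubic only at the cusp, where the tangent is $y=0$, and at the point at infinity, where the tangent is the line at infinity. Thus it does not belong to the dual curve, and the conjecture fails for $P$.
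\end{example}

\section{Residues and branches}

Let $P$ again be a regular polypol, and let $d_i=\deg C_i$. The computation in the last example extends to a description of all branches of $F_P$.

Stokes' theorem gives
\[ F_P(u,v)=\int_{\partial P}\eta,\qquad\eta=\frac{x\,dy-y\,dx}{(1-ux-vy)^2}. \]
The form $\eta$ is regular on $\PP^2$ outside the line $ux+vy=1$. For $(u,v)\notin\Sing(F_P)$, this line meets $Y_i$ in $d_i$ distinct points $t_{i1},\ldots,t_{id_i}$, none of which is an endpoint of the side. Let $\rho_{ij}$ be the residue of $\nu_i^*\eta$ at $t_{ij}$. At a finite point, in terms of a local parameter,
\[ \rho_{ij}=\frac{x'y''-y'x''}{(ux'+vy')^3}. \]
This vanishes identically exactly when $C_i$ is a line. The residue theorem gives $\sum_j\rho_{ij}=0$, which is the Reiss relation \cite[Chapter 5]{GH}. We regard $F_P$ and the $\rho_{ij}$ as germs at a general point near the origin.

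\begin{theorem}
Every branch of $F_P$ has the form $F_P+2\pi\sqrt{-1}\sum n_{ij}\rho_{ij}$ with integers $n_{ij}$. The branches span a vector space of dimension $\deg C-q+1$. The function $F_P$ is algebraic only if $P$ is a polygon.
\end{theorem}

{\bf Proof.} To continue $F_P$ along a loop, deform each side inside $Y_i$, keeping its endpoints fixed, so that it avoids the moving poles. The final arc differs from the original one by a cycle that bounds in $Y_i$. In the complement of the poles, such a cycle is homologous to a sum of small circles around them. This proves the first claim.

Let $W_i$ be the span of $\rho_{i1},\ldots,\rho_{id_i}$. The monodromy of a general line section of an irreducible plane curve is the full symmetric group \cite[Chapter III, \S1]{ACGH}. By the Reiss relation, $W_i$ is a quotient of the standard representation of this group. For $d_i\geq2$ that representation is irreducible and $W_i\neq0$. Hence $\dim W_i=d_i-1$ for all $i$. A small loop around a general point of $C_i^\vee$ acts by a transposition on $W_i$ and trivially on the other $W_j$. The nonzero $W_i$ are thus pairwise non-isomorphic, and their sum $W$ is direct.

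Suppose that $d_i\geq2$, and let $p$ be an endpoint of the side on $C_i$. Along a small loop around a general point of $p^\perp$, exactly one pole $t_{ij}$ encircles $p$ in $Y_i$, and all poles on $Y_i$ return to their places. After $N$ turns, $F_P$ has changed by an element of $W$ whose component in $W_i$ is $\pm2\pi\sqrt{-1}\,N\rho_{ij}$. So $F_P$ has infinitely many branches. It is therefore not algebraic, and it does not lie in $W$. Moreover, the span of the differences of branches is a subrepresentation of $W$ with nonzero projection to every nonzero $W_i$, so it equals $W$.

The branches thus span $\CC F_P\oplus W$, and this also holds for a polygon, where $W=0$. The dimension is $1+\sum_i(d_i-1)=\deg C-q+1$. \qed

\end{document}
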